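# The sharp rate $\varepsilon^{1/3}$ for singular perturbations of degenerate Bellman equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mannucci, Marchi and Tchou proved, without a rate, that the value functions of a two-scale control problem with fast Heisenberg dynamics converge to the solution of an averaged equation. We prove that for Lipschitz data the error is $O(\varepsilon^{1/3})$, with no logarithmic loss, and that this order is attained within their class of problems. The upper bound holds for every fast diffusion satisfying Harris's conditions. The slow diffusion may be controlled, degenerate, dependent on the fast variable and correlated with it.

## 1. Setting and results

Let $U$ be a compact metric space and $\lambda\ge0$. For $(X,Y)\in\mathbb R^n\times\mathbb R^m$ consider
$$dX_s=b(X_s,Y_s,u_s)\,ds+\sigma(X_s,Y_s,u_s)\,dW_s,\qquad dY_s=\varepsilon^{-1}b_0(Y_s)\,ds+\varepsilon^{-1/2}\sigma_0(Y_s)\,dW_s,$$
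$$V^\varepsilon(t,x,y)=\sup_u\mathbb E_{t,x,y}\Big[\int_t^Te^{-\lambda(s-t)}f(X_s,Y_s,u_s)\,ds+e^{-\lambda(T-t)}g(X_T,Y_T)\Big].$$
Write $a=\sigma\sigma^T$. Let $P_t$ be the semigroup of $Y$ when $\varepsilon=1$, and put $P=P_1$. We assume:

**(S)** The functions $b,\sigma,f,g$ are continuous, and $b,\sigma,f$ are Lipschitz in $(x,y)$ uniformly in $u$. Moreover $b,\sigma$ are bounded and $|f|+|g|\le L(1+|x|)$.

**(F)** The functions $b_0,\sigma_0$ are Lipschitz. There is a locally bounded Borel function $\mathcal W\ge1$ with $P\mathcal W\le\gamma_0\mathcal W+K_0$, where $\gamma_0<1$. For each $R$ there are $c_R>0$ and a probability $\nu_R$ such that $P(y,\cdot)\ge c_R\nu_R$ whenever $\mathcal W(y)\le R$.

By Harris's theorem [MT], there is a unique invariant probability $\mu$. It satisfies $\mu(\mathcal W)<\infty$ and
$$\|P_t(y,\cdot)-\mu\|_{TV}\le C\,\mathcal W(y)e^{-ct}.\tag{1.1}$$
Let $V$ be the viscosity solution of linear growth of
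$$\partial_tV-\lambda V+\int\max_{u\in U}\big\{\tfrac12a:D^2V+b\cdot DV+f\big\}\,\mu(dy)=0,\qquad V(T,\cdot)=\bar g:=\int g(\cdot,y)\,\mu(dy).\tag{1.2}$$
The *Heisenberg case* is
$$b_0(y)=-(k_1y_1,k_2y_2,k_3y_3),\qquad\sigma_0(y)=\sqrt2\begin{pmatrix}1&0\\0&1\\2y_2&-2y_1\end{pmatrix}.\tag{1.3}$$

### Known results

Theorem 2.1 of [MMT] states that $V^\varepsilon\to V$ locally uniformly in the Heisenberg case. It assumes (S), which is their (A3)–(A5), together with $k_1,k_2>4$ and $k_3>0$. It also assumes a condition (A6): the Hamiltonian and its first two $y_3$-derivatives are bounded and Lipschitz in $y$.

Qualitative convergence is also known for Grushin dynamics [MMT2], for uniformly elliptic fast variables [BC, BK], and for degenerate dissipative ones [HW]. The last two papers allow the fast dynamics to depend on $x$, which we do not.

The rates I know of require the fast variable to be separated from the control. Ghilli and Marchi [GM] treat a stationary equation with a uniformly elliptic fast operator, in which $y$ enters the slow part only through an additive source $f(x,y)$. They obtain the rate $(\varepsilon|\log\varepsilon|)^{1/2}$ for Lipschitz sources, under further structural conditions. The rate in [ZZZ], for additive stable noise, also assumes additive separation. I know of no rate in the generality of [MMT].

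For related approximation problems with degenerate controlled diffusion and Lipschitz data, Krylov's method gives the exponent $1/6$ in Peng's central limit theorem [K3] and $1/4$ for piecewise constant controls [JPR]. Song [So] recently obtained the exponent $1/2$, up to a logarithm, in Peng's theorem in the one-dimensional nondegenerate case.

### New results

**Theorem A (rate).** Assume (S) and (F), and let $g$ be Lipschitz in $x$ uniformly in $y$. For every $R_0$ there are $C,c>0$ such that
$$|V^\varepsilon(t,x,y)-V(t,x)|\le C\big(\varepsilon^{1/3}+e^{-c(T-t)/\varepsilon}\big)$$
for all $\varepsilon\in(0,1]$, $t\in[0,T]$ and $|x|,|y|\le R_0$.

**Corollary B.** Under (S) and (F) alone, $V^\varepsilon\to V$ locally uniformly on $[0,T)\times\mathbb R^n\times\mathbb R^m$. The Heisenberg case satisfies (F) for all $k_1,k_2,k_3>0$. In particular, the theorem of [MMT] holds without (A6) and without the restriction $k_1,k_2>4$.

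**Theorem C (sharpness).** In the Heisenberg case, with any $k_i>0$, there are fixed data satisfying (S) and (A6), with $n=7$, $f=0$ and $g=g(x)$ Lipschitz, that have the following property. For every $t<T$ and every $y$ there are $c>0$ and points $x_\varepsilon\to0$ such that
$$V^\varepsilon(t,x_\varepsilon,y)-V(t,x_\varepsilon)\ge c\,\varepsilon^{1/3}\qquad\text{for all small }\varepsilon.$$

Thus the exponent $1/2$ of [GM] does not extend to the general problem.

**Method.** After regularizing at a scale $\delta$, as in Krylov's method [K2], the main error is $\sqrt\varepsilon$ times a third derivative. The pointwise bound $\delta^{-2}$ for this derivative would give the rate $\varepsilon^{1/6}$. We show that along a good trajectory the relevant components have average size only $\delta^{-1/2}$. Estimating along trajectories is in the spirit of Evans's adjoint method [E]. The additional ingredients are a convex spectral function of the Hessian and a band-limited mollifier, which prevents a loss of derivatives.

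## 2. Preliminaries

In Sections 2–4, $\delta=\varepsilon^{1/3}$, $t_k=k\varepsilon$, and the hypotheses of Theorem A hold. Constants depend on the data, on $R_0$ and on an upper bound for $T$. They never depend on $\varepsilon$ or on controls.

### 2.1 The effective control problem and a reduction

We use standard facts from control theory [K1, FS]. The function $V^\varepsilon$ is continuous and satisfies the dynamic programming principle. It is Lipschitz and of linear growth in $x$, uniformly in $(\varepsilon,t,y)$.

As in [BC], equation (1.2) is itself a Bellman equation. Choose a countable family $\mathcal A$ of Borel maps $\mathbb R^m\to U$ that is dense for convergence in $\mu$-measure. For $\alpha\in\mathcal A$ and $h\in\{a,b,f\}$ put
$$h^\alpha(x)=\int h(x,y,\alpha(y))\,\mu(dy).$$
By measurable selection, the integral in (1.2) equals $\sup_{\alpha}\{\frac12a^\alpha:D^2V+b^\alpha\cdot DV+f^\alpha\}$.

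The Hilbert–Schmidt inequality $\||S|-|S'|\|\le\sqrt2\|S-S'\|$ of [AY], applied to the operators $\xi\mapsto\sigma(x,\cdot,\alpha(\cdot))^T\xi\in L^2(\mu)$, shows that $(a^\alpha)^{1/2}$ is Lipschitz uniformly in $\alpha$. Hence $V$ is the value function for
$$d\bar X_s=b^{\alpha_s}(\bar X_s)\,ds+(a^{\alpha_s})^{1/2}(\bar X_s)\,d\bar W_s\tag{2.1}$$
with rewards $f^\alpha$ and $\bar g$. This also defines $V$ for $t\in[-1,0]$. The function $V$ is Lipschitz in $x$, and $|V(t,x)-V(t',x)|\le C(1+|x|)|t-t'|^{1/2}$.

**Proposition 1.** If $T=K\varepsilon$ for an integer $K\geq 0$ and $|x|\le R_0$, then
$$\Big|\int V^\varepsilon(0,x,y)\,\mu(dy)-V(0,x)\Big|\le C\delta.$$

This implies Theorem A. If $T-t\ge2\delta^2$, choose $h\in[\delta^2,2\delta^2]$ so that $T-t-h$ is a multiple of $\varepsilon$. Otherwise take $h=T-t$. Dynamic programming gives
$$|V^\varepsilon(t,x,y)-\mathbb EV^\varepsilon(t+h,x,Y_{t+h})|\le C\sqrt h.$$
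Now apply (1.1), Proposition 1 with horizon $T-t-h$, and the time regularity of $V$.

### 2.2 Band-limited regularization

Let $w(z)=c(1+|z|^2)^{-(n+3)/2}$ be a probability density on $\mathbb R^n$, and let $\|\cdot\|_q$ be the norm of $L^q(w\,dz)$. Note that $|D^jw|\le C_jw$.

Let $\mathcal B$ be the space of smooth functions of polynomial growth, possibly tensor-valued, whose Fourier transform is supported in the closed unit ball. For $F\in\mathcal B$ and $1\le q\le\infty$,
$$\|DF\|_q\le C\|F\|_q,\qquad\|F(\cdot+v)\|_q\le C\|F\|_q\quad(|v|\le2).\tag{2.2}$$
Indeed, $DF$ is the convolution of $F$ with a fixed Schwartz function, and $w(z+v)\le C(1+|v|)^{n+3}w(z)$. We use the Bernstein inequality (2.2) throughout.

Fix a Schwartz probability density $\rho\in\mathcal B$. For a Lipschitz function $h$ set
$$h_\delta(x)=\min_{x'}\{h(x')+|x-x'|^2/\delta\},\qquad\mathcal Rh(x)=\int h_\delta(x+\delta z)\rho(z)\,dz.$$
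Minimizers satisfy $|x-x'|\le C\delta$. The function $\mathcal Rh$ has the same Lipschitz bound as $h$, satisfies $|\mathcal Rh-h|\le C\delta$, and $\mathcal Rh(x+\delta\,\cdot)\in\mathcal B$. With a smooth probability density $\rho_0$ supported in $(0,1)$, define
$$\Phi(t,\cdot)=e^{-\lambda t}\int\mathcal RV(t-\delta^2r,\cdot)\rho_0(r)\,dr,\qquad\Phi^\varepsilon(t,\cdot,y)=e^{-\lambda t}\,\mathcal RV^\varepsilon(t,\cdot,y).$$

**Lemma 2.** The following hold for all $x\in\mathbb R^n$.

(a) For every probability $\mathfrak m(dx_0,dy,du)$ with $y$-marginal $\mu$ and finite second moment in $x_0$,
$$\partial_t\Phi+\tfrac12\mathfrak m(a):D^2\Phi+\mathfrak m(b)\cdot D\Phi+e^{-\lambda t}\mathfrak m(f)\le C\delta+\frac C\delta\int|x-x_0|^2\,d\mathfrak m .$$

(b) Let $Y_t=y$, let $u$ be a control, and let $x^0_s$ be a deterministic continuous path. Put $\Xi_s=\int_t^s(b\,dr+\sigma\,dW_r)$, with coefficients evaluated at $(x_r^0,Y_r,u_r)$. Then
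$$\Phi^\varepsilon(t,x,y)\ge\mathbb E\Big[\Phi^\varepsilon(t+\varepsilon,x+\Xi_{t+\varepsilon},Y_{t+\varepsilon})+\int_t^{t+\varepsilon}e^{-\lambda s}f(x_s^0,Y_s,u_s)\,ds\Big]-C\int_t^{t+\varepsilon}\Big(\delta+\frac{|x-x^0_s|^2}\delta\Big)ds.$$

*Proof.* (a) Let a smooth $\varphi$ touch $V_\delta$ from below at $(t,x)$, and let $x'$ be a minimizer. Then $p:=D\varphi=2(x-x')/\delta$ is bounded and $M:=D^2\varphi\le2I/\delta$.

Let $J\zeta$ maximize the strictly concave function $\xi\mapsto\xi^TM\xi-4|\xi-\zeta|^2/\delta$. The map $J$ is linear. The function
$$(s,x'+\zeta)\mapsto\varphi(s,x+J\zeta)-|x-x'+J\zeta-\zeta|^2/\delta$$
touches $V$ from below at $(t,x')$. Its gradient is $p$, and its Hessian $M'$ satisfies
$$\zeta^TM'\zeta\ge\xi^TM\xi-4|\xi-\zeta|^2/\delta\qquad\text{for all }\xi,\zeta.$$
Taking columns of $\sigma$ gives $a(x',y,u):M'\ge a(x_0,y,u):M-C|x'-x_0|^2/\delta$.

Insert this in (1.2) at $(t,x')$, and use the Lipschitz bounds on $b$ and $f$. We obtain, in the viscosity sense,
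$$\partial_tV_\delta-\lambda V_\delta+\tfrac12\mathfrak m(a):D^2V_\delta+\mathfrak m(b)\cdot DV_\delta+\mathfrak m(f)\le C\delta+\frac C\delta\int|x-x_0|^2d\mathfrak m.$$
This inequality is linear with constant coefficients, so it holds in distributions [I]. Convolution gives (a).

(b) Run the true slow process $X'$ with control $u$, starting from a minimizer $x'$ for $V_\delta^\varepsilon(t,x,y)$. Put $\Delta_s=x+\Xi_s-X_s'$. On $[t,t+\varepsilon]$,
$$\mathbb E|\Delta_s|^2+\mathbb E|X'_s-x^0_s|^2\le C(\delta^2+|x-x^0_s|^2).$$
Itô's formula therefore gives $\mathbb E|\Delta_{t+\varepsilon}|^2\le|\Delta_t|^2+C\int_t^{t+\varepsilon}(\delta^2+|x-x_s^0|^2)\,ds$. At time $t+\varepsilon$ we have
$$V^\varepsilon(t+\varepsilon,X',Y)+|\Delta|^2/\delta\ge V^\varepsilon_\delta(t+\varepsilon,x+\Xi,Y).$$
Combining these with dynamic programming from $(t,x',y)$ proves the inequality for $e^{-\lambda t}V_\delta^\varepsilon$. Convolution gives (b). ∎

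### 2.3 The energy estimate

Define $\psi$ by $\psi''(t)=(1+|t|)^{-3/2}$ and $\psi(0)=\psi'(0)=0$, so that $|\psi'|\le2$. For symmetric matrices put
$$\Psi(M)=\operatorname{tr}\psi(M),\qquad B(M',M)=\Psi(M')-\Psi(M)-\psi'(M):(M'-M).$$

**Lemma 3.** We have $0\le B(M',M)\le\frac12|M'-M|^2$. If $|\eta|,|v|\le r$, then
$$|\eta^T(M'-M)v|\le C\,B(M',M)^{1/2}\,r^{5/4}\big(r+|M\eta|+|M'v|\big)^{3/4}.$$

*Proof.* Let $(\theta_i,e_i)$ and $(\theta'_j,e'_j)$ be orthonormal eigensystems of $M$ and $M'$, and put $c_{ij}=e_i\cdot e'_j$. As in the proof of Klein's inequality,
$$B=\sum c_{ij}^2\big[\psi(\theta'_j)-\psi(\theta_i)-\psi'(\theta_i)(\theta'_j-\theta_i)\big].$$
The bracket lies between $\frac12(\theta_j'-\theta_i)^2(1+|\theta_i|+|\theta_j'|)^{-3/2}$ and $\frac12(\theta'_j-\theta_i)^2$. This gives the first claim.

With $\eta_i=\eta\cdot e_i$ and $v_j=v\cdot e_j'$, Cauchy–Schwarz gives
$$|\eta^T(M'-M)v|^2=\Big|\sum c_{ij}(\theta'_j-\theta_i)\eta_iv_j\Big|^2\le2B\sum\eta_i^2v_j^2(1+|\theta_i|+|\theta'_j|)^{3/2}.$$
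Finally $\sum\eta_i^2|\theta_i|^{3/2}\le|\eta|^{1/2}|M\eta|^{3/2}$, and likewise for $v$ and $M'$. ∎

**Lemma 4.** Let $(\phi_i)$ be a finite sequence of random elements of $\mathcal B$, adapted to a filtration $(\mathcal G_i)$, with $\|D\phi_i\|_\infty\le C$. Put $p_i=D\phi_i$ and $M_i=\delta^{-1}D^2\phi_i$. Then
$$\sum_i\mathbb E\Big(\|p_{i+1}-p_i\|_2^2+\delta\|B(M_{i+1},M_i)\|_1\Big)\le C+C\sum_i\mathbb E\big\|\mathbb E[p_{i+1}|\mathcal G_i]-p_i\big\|_1 .$$

*Proof.* The quantity $|p_i|^2+\delta\Psi(M_i)$ is bounded. Its increment equals
$$|p_{i+1}-p_i|^2+\delta B(M_{i+1},M_i)+2p_i\cdot(p_{i+1}-p_i)+\psi'(M_i):D(p_{i+1}-p_i).$$
Condition the last two terms on $\mathcal G_i$, integrate against $w$, apply (2.2), and sum. ∎

## 3. The upper bound in Proposition 1

Let $Y_0\sim\mu$ and $X_0=x$. Fix a control, possibly depending on $Y_0$, and extend it to all times. Let $J$ be its payoff. It suffices to prove $J\le V(0,x)+C\delta$, and we may assume $J\ge V(0,x)$. Write $a_s=a(X_s,Y_s,u_s)$, and similarly for the other coefficients.

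### Step 1. Regeneration

We use Nummelin's splitting [MT]. Take $R$ large and put
$$\mathsf s=c_R1_{\{\mathcal W\le R\}},\qquad\nu=\nu_R,\qquad Q=P-\mathsf s\otimes\nu.$$
For small $\theta>0$ there is $\gamma_1<1$ such that
$$Q(1+\theta\mathcal W)\le1-\mathsf s+\theta(\gamma_0\mathcal W+K_0)\le\gamma_1(1+\theta\mathcal W).$$
Thus $\mu Q^j1\le Ce^{-cj}$. Iterating $\mu=\mu Q+\mu(\mathsf s)\nu$ gives $\mu=\mu(\mathsf s)\sum_j\nu Q^j$.

Add to the filtration independent uniform variables, the $k$th being revealed at time $t_{k+1}$. They allow us to define $\mathcal F_{t_{k+1}}$-measurable variables $I_k\in\{0,1\}$ with
$$\mathbb P(I_k=1,\ Y_{t_{k+1}}\in dy\mid\mathcal F_{t_k})=\mathsf s(Y_{t_k})\,\nu(dy).$$
If $I_k=1$, let $\mathcal C_k=[t_{k+1},t_{k'+1})$, where $k'>k$ is the next index with $I_{k'}=1$. Otherwise let $\mathcal C_k=\emptyset$. Put $\mathcal D=\bigcup_{k<K}\mathcal C_k$, and set $\kappa(s)=t_k$ for $s\in\mathcal C_k$.

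When $\mathsf s(Y_{t_k})>0$, define a probability $\mathfrak m_k$ by
$$\mathfrak m_k(h)=\frac{\mathbb E[\int_{\mathcal C_k}h(X_s,Y_s,u_s)\,ds\mid\mathcal F_{t_k}]}{\mathbb E[\,|\mathcal C_k|\mid\mathcal F_{t_k}]}.$$
Its $y$-marginal is proportional to $\sum_j\nu Q^j\int_0^1P_r\,dr$, so it is exactly $\mu$.

Let $\mathfrak m^s=\mathfrak m_k$ for $s\in\mathcal C_k$. For $s\notin\mathcal D$, let $\mathfrak m^s$ be the product of the point mass at $X_s$, the measure $\mu$, and a fixed point mass in $U$. Write $\bar h_s=\mathfrak m^s(h)$. Then
$$\mathbb E\Big[\int_{\mathcal C_k}(h_s-\bar h_s)\,ds\,\Big|\,\mathcal F_{t_k}\Big]=0,\tag{3.1}$$
also when $h$ depends on $\mathcal F_{t_k}$-measurable parameters.

For $s\in[t_l,t_{l+1})$ and $1\le j\le l$, put $s_j=t_{l-j}$. Let $\Omega_j$ be the set of $(\omega,s)$ with $s\in\mathcal D$ and $\kappa(s)=s_j$. This requires $j-1$ consecutive zeros of $I$. Hence, for each $s$,
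$$\mathbb P\big((\omega,s)\in\Omega_j\big)\le Ce^{-cj}.\tag{3.2}$$
The same tail bound applies to the first regeneration. Using Cauchy–Schwarz and summing over $j$, we obtain
$$\mathbb E|\mathcal D\,\triangle\,[0,T]|\le C\varepsilon,\qquad\mathbb E\!\int_{\mathcal D}\!\big(|X_s-X_{\kappa(s)}|^2+|s-\kappa(s)|^2\big)ds\le C\varepsilon,\qquad\mathbb E\!\int_{\mathcal D}\!|X_s|^2ds\le C.\tag{3.3}$$

### Step 2. The remainder

Let $[\,\cdot\,]_q$ denote the $L^q$ norm on $\Omega\times[0,T]\times\mathbb R^n$ for the measure $\mathbb P\otimes ds\otimes w\,dz$. Put
$$\phi_s(z)=\delta^{-1}\Phi(s,X_s+\delta z),\qquad p_s=D\phi_s,\qquad M_s=\delta^{-1}D^2\phi_s.$$
Then $|p_s|\le C$ and $|M_s|\le C/\delta$. Define
$$Z_s=\delta^{-1}1_{\mathcal D}(s)\big\{\tfrac12(a_s-\bar a_s):M_{\kappa(s)}+(b_s-\bar b_s)\cdot p_{\kappa(s)}\big\},$$
$$R_s=\delta^{-1}\big\{\tfrac12(a_s-\bar a_s):M_s+(b_s-\bar b_s)\cdot p_s\big\}-Z_s,$$
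and the two finite numbers
$$N=1+[R]_1,\qquad A=1+\mathbb E\int_{\mathcal D}\|M_{\kappa(s)}\sigma_s\|_2^2\,ds.$$
By (3.1), $A$ is unchanged when $\sigma_s$ is replaced by $\bar\sigma_s:=\bar a_s^{1/2}$. Thus
$$\mathbb E\int_0^\infty\|Z_s\|_2^2\,ds\le C\delta^{-2}A,\qquad\|Z_s\|_\infty\le C\delta^{-2}.\tag{3.4}$$

Itô's formula and Lemma 2(a) give
$$d\phi_s+\delta^{-1}e^{-\lambda s}\bar f_s\,ds=(Z_s+H_s)\,ds+\delta^{-1}p_s^T\sigma_s\,dW_s,\tag{3.5}$$
where $H_s\in\mathcal B$ and
$$H_s(z)\le R_s(z)+C\Big(1+|z|^2+\delta^{-2}\int|X_s-x_0|^2d\mathfrak m^s\Big).$$
By (3.1) and (3.3), the last bracket has bounded $[\,\cdot\,]_1$ norm.

The same two relations give
$$\mathbb E\int_0^TZ_s\,ds=O(\delta),\qquad\mathbb E\int_0^Te^{-\lambda s}(f_s-\bar f_s)\,ds=O(\sqrt\varepsilon).$$
Also $\mathbb Eg(X_T,Y_T)=\mathbb E\bar g(X_T)+O(\delta)$. To see this, replace $X_T$ by $X_{T-\delta^2}$ and use (1.1); if $T<\delta^2$, replace it by $x$ and use stationarity.

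Integrating (3.5) therefore yields
$$\mathbb E\int_0^T\!\!\int H_s\,w\,dz\,ds=\delta^{-1}(J-V(0,x))+O(1).$$
Since $[H^+]_1\le CN$ and $J\ge V(0,x)$, it follows that
$$J-V(0,x)\le C\delta N,\qquad[H]_1\le CN.\tag{3.6}$$
It remains to prove $N\le C$.

### Step 3. A corrector

We use a corrector of Kurtz–Kushner type [Ku]:
$$\chi_t=\mathbb E\Big[\int_t^\infty Z_s\,ds\,\Big|\,\mathcal F_t\Big]=\mathbb E\Big[\int_t^\infty Z_s1_{\{\kappa(s)<t\}}\,ds\,\Big|\,\mathcal F_t\Big].$$
The second equality follows from (3.1). By (3.2) and (3.4), $\mathbb E\|\chi_t\|_\infty^3\le C\delta^3$. For $t\in[t_l,t_{l+1})$, Hölder's inequality also gives
$$\big(\mathbb E\|\chi_t\|_{3/2}^{3/2}\big)^{2/3}\le C\sum_{i\ge0}e^{-ci}\Big(\varepsilon\int_{t_{l+i}}^{t_{l+i+1}}\mathbb E\|Z_s\|_2^2\,ds\Big)^{1/2}.$$
By Young's convolution inequality and interpolation,
$$[\chi]_3\le C\delta,\qquad[\chi]_{3/2}\le C\delta^2A^{1/2},\qquad[\chi]_2\le C\delta^{3/2}A^{1/4}.\tag{3.7}$$
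The same bounds hold for $s\mapsto\chi_{s_j}$, uniformly in $j$. Here and below, expressions containing $s_j$ are set to zero for $s<t_j$.

Put $\tilde\phi_t=\phi_t+\chi_t1_{\{\|\chi_t\|_\infty\le1\}}$, and let $\tilde p,\tilde M$ be the corresponding derivatives. Then $\tilde p$ is bounded. The process
$$D(\phi_t+\chi_t)-\int_0^tDH_s\,ds$$
is a martingale. The truncation changes $D\chi_t$ by at most $C\delta^3=C\varepsilon$ in $L^1(\mathbb P\otimes w)$. So along any deterministic sequence of at most $C/\varepsilon$ times, the right side of Lemma 4 for $\tilde\phi$ is at most $CN$.

Write $\Delta_jF_s=F_s-F_{s_j}$. For fixed $r\in[0,\varepsilon)$, the intervals $[t_{l-j},t_l+r]$ split into $j+1$ families of disjoint intervals. Apply Lemma 4 to each family and integrate over $r$:
$$[\Delta_j\tilde p]_2^2+\delta\,[B(\tilde M_s,\tilde M_{s_j})]_1\le Cj\varepsilon N.\tag{3.8}$$
Together with (3.7) and (2.2), this gives
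$$[\Delta_jp]_2+\delta[\Delta_jM]_2\le C\delta^{3/2}\big((jN)^{1/2}+A^{1/4}\big).\tag{3.9}$$

### Step 4. Proof that $A\le CN$

We have $dp_s=M_s\sigma_s\,dW_s+D(Z_s+H_s)\,ds$. Apply Itô's formula to $|p_s|^2$. By (3.1) and (3.3), $\mathbb E\int_0^Tp_{\kappa(s)}\cdot DZ_s\,ds=O(\delta)$. Hence (3.6), (3.2) and Hölder's inequality give
$$[M\sigma]_2^2\le CN+C\sum_je^{-cj}[\Delta_jp]_2[Z]_4\le C(N+A^{1/2}).$$
In the last step we used $[Z]_4\le C\delta^{-3/2}A^{1/4}$, which follows from (3.4).

Moreover,
$$[1_{\Omega_j}\Delta_jM]_2^2\le C\min\{\delta(jN+A^{1/2}),\ \delta^{-2}e^{-cj}\}\le Ce^{-cj/3}(jN+A^{1/2})^{2/3}.$$
The part of $\mathcal D$ beyond $T$ contributes at most $C\varepsilon\delta^{-2}$ to $A$. Thus $A\le C(N+A^{1/2})$, and so $A\le CN$.

### Step 5. Closing the estimate

The contribution to $[R]_1$ from times outside $\mathcal D$ is at most $C\varepsilon\delta^{-2}$. On $\Omega_j$,
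$$|R_s|\le C\delta^{-1}\Big(|\Delta_jp|+\sum_\tau|\tau^T(\Delta_jM)\tau|\Big),$$
where $\tau$ runs over the columns of $\sigma_s$ and $\bar\sigma_s$.

By (3.9) and (3.2), the first term contributes at most $Ce^{-cj}(jN)^{1/2}$. By (3.7), $[M-\tilde M]_{3/2}\le C\delta N^{1/2}$, at both times $s$ and $s_j$. Thus replacing $M$ by $\tilde M$ costs at most $Ce^{-cj}N^{1/2}$.

The definition of $A$, together with (3.7) and (3.8), gives
$$\big[1_{\Omega_j}\big(1+|\tilde M_{s_j}\tau|+|\tilde M_s\tau|\big)\big]_2\le C(jN)^{1/2}.$$
Now apply Lemma 3, (3.8), and Hölder's inequality with exponents $8$, $2$ and $8/3$:
$$[1_{\Omega_j}\tau^T(\Delta_j\tilde M)\tau]_1\le Ce^{-cj}(j\delta^2N)^{1/2}(jN)^{3/8}.$$
Summing over $j$ gives $N\le C+CN^{7/8}$. Hence $N\le C$, and (3.6) proves the upper bound. ∎

## 4. The lower bound in Proposition 1

Fix a control $\alpha$ for (2.1) on Wiener space, with $\bar X_0=x$ and payoff $\bar J$. We must show that $\bar J\le\int V^\varepsilon(0,x,y)\,d\mu+C\delta$, and we may assume $\bar J\ge\int V^\varepsilon(0,x,y)\,d\mu$. Let $\mathbb E_k$ be conditional expectation given $\mathcal F_{t_k}$, and put
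$$v_k=\delta^{-1}(\bar X_{t_{k+1}}-\bar X_{t_k}),\qquad F_k=\delta^{-1}\int_{t_k}^{t_{k+1}}e^{-\lambda s}f^{\alpha_s}(\bar X_s)\,ds.$$

### Step 1. Comparison increments

On an auxiliary space, with expectation $\mathbb E'$, take a stationary fast process $(Y,W)$ and an independent copy of $\bar W$. On $[t_k,t_{k+1})$, let $(X',\alpha')$ be obtained from $(\bar X,\alpha)$ by replacing the increments of $\bar W$ after $t_k$ with those of the copy. Define
$$v'_k=\delta^{-1}\int_{t_k}^{t_{k+1}}(b\,ds+\sigma\,dW_s),\qquad F_k'=\delta^{-1}\int_{t_k}^{t_{k+1}}e^{-\lambda s}f\,ds,$$
with coefficients evaluated at $(X'_s,Y_s,\alpha'_s(Y_s))$. Abbreviate $Y_{t_k}$ to $Y_k$.

Split $v_k=\beta_k+\xi_k$ and $v_k'=\beta_k'+\xi_k'$ into drift and stochastic integral. The drifts are bounded by $C\delta^2$. The stochastic integrals have $L^q$ norms at most $C_q\delta^{1/2}$, under $\mathbb E_k$ and $\mathbb E'$ respectively. By stationarity and independence,
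$$\mathbb E'F'_k=\mathbb E_kF_k,\quad\mathbb E'v_k'=\mathbb E_kv_k,\quad\mathbb E'\xi_k'\xi_k'^T=\mathbb E_k\xi_k\xi_k^T,\quad\mathbb E'[\xi'_k|Y_k]=0.\tag{4.1}$$
In particular, for every nonnegative $\mathcal F_{t_k}$-measurable quadratic form $\mathsf q$,
$$\mathbb E'\mathsf q(v_k')\le4\,\mathbb E_k\mathsf q(v_k)+C\delta^4|\mathsf q|.\tag{4.2}$$

### Step 2. Eliminating the fast variable

Work with polynomials in $\zeta\in\mathbb R^n$, discarding all terms of degree at least $6$. Define $\pi_0=1$ and
$$\Lambda_k(\zeta)=\mathbb E'[\pi_k(Y_k;\zeta)e^{\zeta\cdot v_k'}],\qquad\Lambda_k(\zeta)\,\pi_{k+1}(Y_{k+1};\zeta)=\mathbb E'[\pi_k(Y_k;\zeta)e^{\zeta\cdot v_k'}\mid Y_{k+1}].\tag{4.3}$$
All constant terms equal $1$, so this determines $\pi_{k+1}$, and $\mathbb E'\pi_{k+1}=1$. Both $\Lambda_k$ and $\pi_{k+1}$ are $\mathcal F_{t_k}$-measurable.

Superscripts will denote homogeneous parts. We claim that, for all $q<\infty$, their coefficients satisfy
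$$\|\pi_k^j\|_{L^q(\mu)}+|\Lambda_k^j|\le C_q\delta^{j/2}\qquad(1\le j\le5).\tag{4.4}$$

By (1.1), the adjoint of $P^l-\mu$ has norm at most $Ce^{-cl}$ from $L^\infty(\mu)$ to $L^1(\mu)$. It has norm at most $2$ on each $L^p(\mu)$. By interpolation, for centred $r$, $i\le k$ and $1<q<q'<\infty$,
$$\|\mathbb E'[r(Y_i)|Y_k]\|_{L^q}\le Ce^{-c(k-i)}\|r\|_{L^{q'}(\mu)}.\tag{4.5}$$
The degree $j$ part of (4.3) has the form
$$\pi^j_{k+1}(Y_{k+1})=\mathbb E'[\pi^j_k(Y_k)|Y_{k+1}]+r^j_k(Y_{k+1}),$$
with $r_k^j$ centred. Both $r^j_k$ and $\Lambda_k^j$ are built from $v'_k$ and from parts of $\pi$ of lower degree. By induction on $j$, they are $O(\delta^{j/2})$ in every $L^q$. The Markov property gives $\pi_k^j(Y_k)=\sum_{i<k}\mathbb E'[r_i^j(Y_{i+1})|Y_k]$, so (4.5) proves (4.4).

Identify $\pi_k^1$ with a vector. Since $r^1_i=\mathbb E'[v_i'|Y_{i+1}]-\mathbb E'v_i'$, we also have, for every matrix $S$,
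$$\|S\pi^1_k\|_{L^{7/4}(\mu)}\le C\sum_{i<k}e^{-c(k-i)}(\mathbb E'|Sv_i'|^2)^{1/2}.\tag{4.6}$$

Now put
$$\varphi_k(z,y)=\delta^{-1}\Phi^\varepsilon(t_k,\bar X_{t_k}+\delta z,y),\qquad\hat\varphi_k(z,y)=\delta^{-1}\Phi^\varepsilon(t_{k+1},\bar X_{t_k}+\delta z,y),$$
$$\phi_k=\mathbb E'[\pi_k(Y_k;D)\varphi_k(\cdot,Y_k)],\qquad\hat\phi_k=\mathbb E'[\pi_{k+1}(Y_{k+1};D)\hat\varphi_k(\cdot,Y_{k+1})].$$
The functions $\phi_k,\hat\phi_k$ are $\mathcal F_{t_k}$-measurable elements of $\mathcal B$ with bounded gradients, and $\phi_{k+1}=\hat\phi_k(\cdot+v_k)$. Define $p_k,M_k$ and $\hat p_k,\hat M_k$ from them as in Lemma 4.

### Step 3. The remainder

Condition on $(X',\alpha')$ and apply Lemma 2(b). This gives
$$\Gamma_k(z,y):=\varphi_k(z,y)-\mathbb E'[\hat\varphi_k(z+v_k',Y_{k+1})+F_k'\mid Y_k=y]\ge-C\varepsilon(1+|z|^2).\tag{4.7}$$
Taylor's formula, (4.3) and (4.4) show that, uniformly in $z$,
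$$\mathbb E'[\pi_k(Y_k;D)\Gamma_k(\cdot,Y_k)]=\phi_k-\mathbb E_kF_k-\Lambda_k(D)\hat\phi_k+O(\varepsilon).$$
Indeed, every discarded term is a bounded derivative of order at least $6$, with a coefficient of mean size $O(\delta^3)$. Hence
$$d_k:=\mathbb E_k[\phi_{k+1}+F_k]-\phi_k=R_k-\mathbb E'[\pi_k(Y_k;D)\Gamma_k]+O(\varepsilon),$$
where
$$R_k:=\mathbb E_k\hat\phi_k(\cdot+v_k)-\Lambda_k(D)\hat\phi_k.$$

Let $|\pi_k-1|$ be the size of the coefficients of $\pi_k-1$. Since $\Gamma_k(\cdot,y)\in\mathcal B$ has bounded gradient,
$$\|(\pi_k(y;D)-1)\Gamma_k\|_1\le C|\pi_k-1|\min\{\|\Gamma_k\|_1,1\}\le\tfrac12\|\Gamma_k\|_1+C|\pi_k-1|^6.$$
Put $\gamma_k=\mathbb E'\|\Gamma_k(\cdot,Y_k)\|_1$. From (4.4) and (4.7) we obtain
$$\int d_k\,w\le-\tfrac12\gamma_k+\|R_k\|_1+C\varepsilon,\qquad\|d_k\|_1\le\tfrac32\gamma_k+\|R_k\|_1+C\varepsilon.$$
On the other hand, telescoping gives
$$\sum_k\mathbb E\int d_k\,w=\delta^{-1}\Big(\bar J-\int V^\varepsilon(0,x,y)\,d\mu\Big)+O(1)\ge-C.$$
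With the finite number $N=1+\sum_k\mathbb E\|R_k\|_1$, we conclude that
$$\bar J-\int V^\varepsilon(0,x,y)\,d\mu\le C\delta N,\qquad\sum_k\mathbb E\|d_k\|_1\le CN.\tag{4.8}$$
Set
$$\mathcal E_k=\varepsilon+\mathbb E_k\|p_{k+1}-p_k\|_2^2+\delta\,\mathbb E_k\|B(M_{k+1},M_k)\|_1.$$
By Lemma 4, $\sum_k\mathbb E\mathcal E_k\le CN$. Again it remains to prove $N\le C$.

### Step 4. Second derivatives

Let $r(v)=\hat p_k(\cdot+v)-\hat p_k-D^2\hat\phi_k\,v$. Using (2.2) for $|v|\le1$ and boundedness for $|v|>1$,
$$\|r(v)\|_2\le C|v|\,\|D^2\hat\phi_kv\|_2+C|v|^4.\tag{4.9}$$
Put $e_k^2=\mathbb E_k\|D^2\hat\phi_kv_k\|_2^2$. Then $\mathbb E_k\|r(v_k)\|_2^2\le C(\delta^{3/2}e_k+\delta^4)$.

Subtract conditional means in the identity $p_{k+1}=\hat p_k+D^2\hat\phi_kv_k+r(v_k)$, and use $|\mathbb E_kv_k|\le C\delta^2$. This gives $e_k^2\le C(\mathcal E_k+\delta^{3/2}e_k)$, so $e_k^2\le C\mathcal E_k$. By (4.2), (4.9) and the triangle inequality,
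$$e_k^2+\mathbb E'\|D^2\hat\phi_kv'_k\|_2^2+\mathbb E_k\|p_{k+1}-\hat p_k\|_2^2+\|\hat p_k-p_k\|_2^2\le C\mathcal E_k,\tag{4.10}$$
$$\|\mathbb E_kp_{k+1}-\hat p_k\|_2^2\le C(\delta^2+\delta^{1/2}e_k)^2\le C\delta\,\mathcal E_k.\tag{4.11}$$

Let $h_k$ be the norm of $D^2\hat\phi_k\,\pi_k^1$ in $L^{7/4}(\mu\otimes w)$. By (4.6),
$$h_k\le C\sum_{i<k}e^{-c(k-i)}\big(\mathcal E_i^{1/2}+\delta^{1/2}\|\hat p_k-\hat p_i\|_2\big).$$
By (4.10), $\sum_k\mathbb E\|\hat p_{k+1}-\hat p_k\|_2^2\le CN$. Young's inequality then gives $\sum_k\mathbb Eh_k^2\le CN$. Thus
$$N_k:=\varepsilon^{-1}(\mathcal E_k+h_k^2)\ge1\qquad\text{satisfies}\qquad\varepsilon\sum_k\mathbb EN_k\le CN.\tag{4.12}$$

### Step 5. Hessian increments

Let $G(v)=\|B(\hat M_k(\cdot+v),\hat M_k)\|_1$. We claim that
$$\mathbb E_kG(v_k)+\mathbb E'G(v'_k)\le C\delta^2N_k.\tag{4.13}$$

Put $\bar M=\mathbb E_kM_{k+1}$. For every $\mathcal F_{t_k}$-measurable $M$,
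$$\mathbb E_kB(M_{k+1},M)=\mathbb E_kB(M_{k+1},\bar M)+B(\bar M,M).$$
Use this with $M=\hat M_k$ and with $M=M_k$. By Lemma 3 and (4.11),
$$\mathbb E_kG(v_k)\le\delta^{-1}\mathcal E_k+\tfrac12\|\bar M-\hat M_k\|_2^2\le C\delta^{-1}\mathcal E_k.$$

To pass to $v_k'$, we compare $G$ with a quadratic form. Write
$$G(v)=\int\big(w(z-v)-w(z)\big)\Psi(\hat M_k(z))\,dz-\int w\,\psi'(\hat M_k):\big(\hat M_k(\cdot+v)-\hat M_k\big).$$
This shows that $G$ is smooth. Also $0\le G(v)\le C\delta^{-2}|v|^2$. For $|v|\le1$ and $|t|\le2$,
$$|\partial_t^4G(tv)|\le C|v|^3\|\hat M_kv\|_2.$$
To see this, put one derivative on $\Psi(\hat M_k)$ and three on $w$ in the first integral. In both integrals use $|\psi'|\le2$, the identity $\partial_v\hat M_k=D(\hat M_kv)$, and (2.2).

Let $G_2\ge0$ and $G_3$ be the quadratic and cubic Taylor terms of $G$ at $0$. Put $\varrho(v)=|v|^3\|\hat M_kv\|_2+\delta^{-2}|v|^8$. For $|v|\le1$, the inequalities $G(\pm2v)\ge0$ give $|G_3|\le\frac12G_2+C\varrho$. Hence
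$$\tfrac12G_2-C\varrho\le G\le\tfrac32G_2+C\varrho.$$
This also holds for $|v|>1$, where $G+G_2\le C\varrho$. By (4.10), both $\mathbb E_k\varrho(v_k)$ and $\mathbb E'\varrho(v'_k)$ are at most $C\delta^2N_k$. Applying (4.2) to $G_2$, whose norm is at most $C\delta^{-2}$, proves (4.13).

### Step 6. Closing the estimate

Up to a uniform error $O(\varepsilon)$,
$$R_k=\sum_{l=1}^5\frac{\mathbb E_k(v_k\cdot D)^l\hat\phi_k}{l!}-\sum_{\substack{l\ge1,\ i\ge0\\ i+l\le5}}\frac{\mathbb E'[\pi^i_k(Y_k;D)(v_k'\cdot D)^l\hat\phi_k]}{l!}.$$
We estimate the terms in $\|\cdot\|_1$ according to their order.

*Order 1.* These terms cancel by (4.1).

*Order 2.* After the cancellations in (4.1), each term contains a drift factor. By (4.10) and the definition of $h_k$, they total at most $C\delta^2(\varepsilon N_k)^{1/2}$.

*Orders 4 and 5.* Each term is a derivative of $D^2\hat\phi_kv$, with $v=v_k$ or $v'_k$, multiplied by a coefficient of $L^2$ size $O(\delta^{3/2})$. They total at most $C\varepsilon N_k^{1/2}$.

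*Order 3.* In the term containing $\pi^2_k$, we may replace $v_k'$ by $\beta'_k$, so this term is $O(\varepsilon)$. The remaining terms are expectations of
$$\delta\,\eta^T(\partial_v\hat M_k)v,\qquad(\eta,v)\in\{(v_k,v_k),\ (v_k',v_k'),\ (\pi_k^1,v_k')\}.$$
We have $\partial_v\hat M_k=\hat M_k(\cdot+v)-\hat M_k-\delta^{-1}Dr(v)$. By (4.9), the last part contributes at most $C\varepsilon N_k^{1/2}$.

Put $\mathsf r=|\eta|+|v|$, which has all $L^q$ norms $O(\delta^{1/2})$. By (2.2),
$$\|\hat M_k(\cdot+v)v\|_2\le C\|\hat M_kv\|_2+C\delta^{-1}|v|^3.$$
Thus $\mathsf r+|\hat M_k\eta|+|\hat M_k(\cdot+v)v|$ has joint $L^{7/4}$ norm at most $C(\delta N_k)^{1/2}$. Apply Lemma 3, (4.13), and Hölder's inequality with exponents $2$, $14$ and $7/3$. The main part is at most
$$C\delta\,(\delta^2N_k)^{1/2}\,\delta^{5/8}\,(\delta N_k)^{3/8}=C\varepsilon N_k^{7/8}.$$

Altogether $\|R_k\|_1\le C\varepsilon N_k^{7/8}$. By (4.12) and Hölder's inequality, $N\le1+CN^{7/8}$, so $N\le C$. With (4.8), this proves Proposition 1 and Theorem A. ∎

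## 5. Proof of Corollary B

For $j>L$ put $g_j(x,y)=\inf_{x'}\{g(x',y)+j|x-x'|\}$. These functions are continuous, Lipschitz in $x$ and bounded by $L(1+|x|)$, and they converge locally uniformly to $g$.

For bounded initial data, $X_T$ and $\bar X_T$ have bounded second moments, uniformly in $\varepsilon$ and the control. The laws of $Y_T$ are tight, by (1.1) for large fast times and by moment bounds for bounded ones. Replacing $g$ by $g_j$ therefore changes $V^\varepsilon$ and $V$ by $o(1)$ as $j\to\infty$, locally uniformly and uniformly in $\varepsilon$. Theorem A now gives the convergence.

In the Heisenberg case, let $\mathcal L$ be the fast generator. Take $\mathcal W=1+y_1^2+y_2^2+\theta y_3^2$ with $\theta=\min(k_1,k_2)/8$. Then
$$\mathcal L\mathcal W=4+8\theta(y_1^2+y_2^2)-2k_1y_1^2-2k_2y_2^2-2\theta k_3y_3^2\le C-c\,\mathcal W,$$
which gives the drift condition in (F).

The columns of $\sigma_0$ and their bracket span $\mathbb R^3$. By Hörmander's theorem, $P_{1/2}$ has a jointly continuous density. This density is bounded below by a positive constant on some product $O\times O'$ of balls. By the support theorem and bracket generation, $P_{1/2}(y,O)>0$ for every $y$. This function of $y$ is lower semicontinuous, so it has a positive minimum on each compact set. The Chapman–Kolmogorov equation gives the minorization in (F). ∎

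## 6. Proof of Theorem C

Auxiliary notation in this section is independent of Sections 2–4.

We build a problem in which a penalty keeps the state near a periodic complex curve of mesh $\ell$. The correlation with the fast variable lets the controller shift a phase at speed $\sqrt\varepsilon/\ell$, which is impossible in the limit problem. A Lipschitz reward can detect a shift of size up to $\ell^2$. The two sizes agree when $\ell^2\approx\varepsilon^{1/3}$.

### Step 1. A periodic curve and a phase

Let $\mathcal X$ be the compact genus two curve $w^2=t^6-1$. It maps to the elliptic curve $\tilde w^2=\tilde t^3-1$ by $(t,w)\mapsto(t^2,w)$ and by $(t,w)\mapsto(t^{-2},iw/t^3)$. The pullbacks of $d\tilde t/\tilde w$ are multiples of $t\,dt/w$ and $dt/w$, so they form a basis of holomorphic differentials.

The elliptic curve has hexagonal period lattice. After scaling, the Abel–Jacobi map therefore embeds $\mathcal X$ in $\mathbb C^2/\Gamma$, for a lattice $\Gamma\subset\mathbb Z[e^{2\pi i/3}]^2$. Let $\Sigma\ni0$ be the preimage of $\mathcal X$ in $\mathbb C^2=\mathbb R^4$. It is the maximal abelian cover of $\mathcal X$. The form
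$$\omega(\xi,\xi')=2\operatorname{Re}(\xi_1\xi_2'-\xi_2\xi_1')$$
takes integer values on $\Gamma\times\Gamma$ and vanishes on complex lines. In particular, $\omega(\xi,d\xi)$ is closed on $\Sigma$.

This one-form has a primitive $S_0:\Sigma\to\mathbb R/\mathbb Z$ with $S_0(0)=0$. To see this, take a real primitive on the universal cover. If a deck transformation $\gamma$ translates $\xi$ by $l_\gamma\in\Gamma$, then
$$S_0\circ\gamma-S_0=\omega(l_\gamma,\xi)+c_\gamma,\qquad c_{\gamma\gamma'}=c_\gamma+c_{\gamma'}+\omega(l_\gamma,l_{\gamma'}).$$
So $c_\gamma$ modulo $\mathbb Z$ is a homomorphism, and it vanishes on the commutator subgroup, as required.

Let $\mathsf p$ be the nearest point projection onto $\Sigma$, defined on a tube $\mathcal N$ of small radius $3d_0$. Set
$$S(\xi)=S_0(\mathsf p\xi)+\omega(\mathsf p\xi,\xi).$$
Direct differentiation gives
$$\beta_\xi(v):=\omega(\xi,v)-DS(\xi)v=\omega\big(\xi-\mathsf p\xi,\ v+D\mathsf p(\xi)v\big).\tag{6.1}$$
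Thus $\beta$ and $D^2S$ are $\Gamma$-periodic, and $\beta=0$ on $\Sigma$.

Differentiate the identity $DS=\omega(\xi,\cdot)$ twice along a holomorphic parametrization of $\Sigma$ through a point $\theta$, with velocity $v$ and acceleration $v_2$:
$$D^2S[v,\cdot]=\omega(v,\cdot),\qquad D^3S[v,v,\cdot]=\omega(v_2,\cdot)-D^2S[v_2,\cdot].$$
Multiplying the parameter by $i$ changes $(v,v_2)$ to $(iv,-v_2)$. Let $\Pi_\theta$ be the orthogonal projection onto $T_\theta\Sigma$. At $\theta$, for tangent vectors $v,v'$, we obtain
$$D^2S[v,v']=0,\qquad D^3S[\Pi_\theta,\cdot]=0,\qquad D^3S[v,v,v']=2\omega(v_2,v').\tag{6.2}$$

The curve $\mathcal X$ has finitely many inflection points, where $v_2\in\mathbb Cv$. Elsewhere $D^3S$ restricts to a nonzero harmonic cubic on the plane $T_\theta\Sigma$. There the map $B\mapsto D^3S[B,\cdot]$ is an isomorphism from traceless symmetric tangent tensors to cotangent vectors.

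### Step 2. The coefficients

Take a Morse function $h$ on $\mathcal X$. Let $G$ be a nonconstant smooth nondecreasing function of $h$ such that $\mathcal K=\operatorname{supp}dG$ contains no critical point of $h$ and no inflection point. Define a smooth traceless symmetric tangent tensor $B_\theta$, supported in $\mathcal K$, by
$$-\tfrac12D^3S(\theta)[B_\theta,\cdot]=dG(\theta)\quad\text{on }T_\theta\Sigma.\tag{6.3}$$
Then $|B|\le C|dG|$.

Put $\varpi(y)=\arctan y_1$ and $\eta=-\mathcal L\varpi=k_1y_1\varpi'-\varpi''$. The function $\eta$ is bounded and Lipschitz, and $\mu(\eta)=0$. Scale $G$ so that $|\eta B|\le1/2$.

Let $U$ be the unit tangent bundle of $\mathcal X$. For $u=(\theta,v)\in U$ define the real $4\times2$ matrix
$$A(y,u)=(I+\eta(y)B_\theta)^{1/2}[v,\ iv],\qquad\text{so that}\qquad AA^T=\Pi_\theta+\eta B_\theta.$$

Let $H(\xi,\theta)=G(\theta)-\frac12B_\theta:D^2S(\xi)$ and $\tilde G(\xi)=H(\xi,\mathsf p\xi)$. By (6.2), $H(\theta,\theta)=G(\theta)$. Differentiating this and using (6.3) shows that $\partial_\theta H=0$ on the diagonal. Together with (6.2), this gives, for $|\xi-\theta|\le d_0$,
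$$\eta\,G(\theta)-\tfrac12AA^T:D^2S(\xi)=\eta\,\tilde G(\xi)+O(|\xi-\theta|^2).\tag{6.4}$$

The state is $x=(\mathsf x,\mathsf z,\mathsf n,\ell)\in\mathbb R^4\times\mathbb R^3$. Let $\chi(\mathsf x)\in[0,1]$ be smooth, equal to $1$ for $|\mathsf x|\le1$, and supported in $\{|\mathsf x|<2\}$. The slow dynamics are
$$d\mathsf x=\chi A\,dW,\qquad d\mathsf z=\chi^2\eta(Y)G(\theta)\,dt+\omega(\mathsf x,d\mathsf x),\qquad d\mathsf n=\chi\,\mathsf D\,dW^1,\qquad d\ell=0.$$
For $\ell\in\{1,\frac12,\frac14,\dots\}$ we set $\mathsf D=\operatorname{dist}(\mathsf x,\ell(\theta+\Gamma))$. We interpolate $\mathsf D$ linearly between these values of $\ell$, and extend it by zero for $\ell\le0$ and constantly for $\ell\ge1$. Since $0\le\mathsf D\le C\ell$ at dyadic $\ell$, the extension is Lipschitz.

All coefficients are bounded, Lipschitz in $(x,y)$ and independent of $y_3$. With $f=0$, condition (A6) therefore holds.

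### Step 3. The reward and the limit value

For dyadic $\ell$ use the variables
$$\xi=\mathsf x/\ell,\qquad\vartheta=\mathsf z/\ell^2-S(\xi),\qquad\nu=\mathsf n/\ell^2,\qquad\mathsf d=\operatorname{dist}(\xi,\theta+\Gamma).$$
Then $d\xi=\ell^{-1}\chi A\,dW$ and $d\nu=\ell^{-1}\chi\,\mathsf d\,dW^1$. While $\xi\in\mathcal N$,
$$d\vartheta=\ell^{-1}\chi\,\beta_\xi(A\,dW)+\ell^{-2}\chi^2\big(\eta G(\theta)-\tfrac12AA^T:D^2S(\xi)\big)dt.\tag{6.5}$$

Choose smooth cutoffs $\chi_1(\xi)$ and $\chi_2(\nu)$ with values in $[0,1]$. The first is periodic, supported in $\mathcal N$, and equal to $1$ within distance $2d_0$ of $\Sigma$. The second is supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. For $|\mathsf x|\le2$ and dyadic $\ell$, set
$$g=\ell^2\Big[\frac{\sin2\pi\vartheta}{2\pi}\,\chi_1(\xi)\chi_2(\nu)-K_1\big(\sqrt{1+\nu^2}-1\big)\Big].$$
Since $|DS|\le C(1+|\xi|)$, this is Lipschitz on each slice $\{\ell=\text{const}\}$, uniformly in $\ell$. Since $|g+K_1|\mathsf n||\le C\ell^2$, it is Lipschitz on the union of the slices. Extend it to a Lipschitz function on $\mathbb R^7$.

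Let $\mathcal L^{y,u}$ be the slow generator. On each slice,
$$\mathcal L^{y,u}g\le\chi^2\Big[\eta(y)\cos(2\pi\vartheta)\chi_1\chi_2\tilde G(\xi)+C\mathsf d^21_{\{|\nu|\le2\}}-\tfrac12K_1\mathsf d^2(1+\nu^2)^{-3/2}\Big],$$
with $C$ independent of $\ell$ and $K_1$. For $\mathsf d\le d_0$ this follows from (6.1), (6.4) and (6.5). For $\mathsf d>d_0$ it holds because, by periodicity, the generator of the first term of $g$ is bounded by $C\chi^21_{\{|\nu|\le2\}}$.

Fix $K_1$ so large that the last two terms have nonpositive sum. The remaining term does not depend on $u$ and has $\mu$-mean zero. So $g(\bar X)$ is a supermartingale under every control in (2.1) started from $x^\ell=(0,0,0,\ell)$. Since $g(x^\ell)=0$,
$$V(t,x^\ell)\le0.\tag{6.6}$$

### Step 4. A strategy for the two-scale problem

By time homogeneity we may take $t=0$. Start at $(x^\ell,y)$, and suppose that $\gamma:=\sqrt\varepsilon\,\ell^{-3}\le1$. Constants below may depend on $T$ and $y$, but not on $\ell$ or $\gamma$.

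Choose $\theta=\mathsf p\xi$, so that $\mathsf d=\operatorname{dist}(\xi,\Sigma)$. Use this until the time $\tau$, the minimum of $T$ and the first time that $\mathsf d=d_0$. Afterwards use any constant control.

Take $v=\nabla h/|\nabla h|$, except near the critical points of $h$. Around each critical point fix two small concentric discs disjoint from $\mathcal K$. Switch to a smooth local unit field when $\theta$ enters the smaller disc, and switch back when it leaves the larger one. The switching times do not accumulate, so this defines an admissible control. The first column $A_1$ of $A$ satisfies
$$dG(A_1)\ge\tfrac12|dG|.$$

Let $F(\xi)$ have bounded $C^2$ norm. Itô's formula for $\varepsilon\ell^{-2}\varpi(Y)F(\xi)$ gives, for $s\le\tau$,
$$\ell^{-2}\int_0^s\eta F\,dr=\sqrt2\,\gamma\int_0^s\varpi'(Y)\,\chi\,\partial_{A_1}F\,dr+\mathcal M_s+O(\gamma^2\ell^2),\tag{6.7}$$
where $\mathcal M$ is a martingale with bracket $O(\gamma^2\ell^2)$.

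*The state stays near $\Sigma$.* A complex curve has principal curvatures $\pm\kappa$ in every unit normal direction, and $\kappa\ge c>0$ on $\mathcal K$. We have $\frac12D^2(\mathsf d^2)=I-D\mathsf p$, and the tangential eigenvalues of $D\mathsf p$ are $(1\mp\kappa\mathsf d)^{-1}$. The gradient of $\mathsf d^2$ is orthogonal to the columns of $A$. Therefore
$$d(\mathsf d^2)=\ell^{-2}\chi^2\Big(-\frac{2\kappa^2\mathsf d^2}{1-\kappa^2\mathsf d^2}+\eta\,\Theta\Big)dt,\qquad\Theta(\xi)=\tfrac12B_{\mathsf p\xi}:D^2(\mathsf d^2).$$
The smooth function $\Theta$ vanishes on $\Sigma$, and $A_1$ is tangent at $\mathsf p\xi$. Hence $|\chi\,\partial_{A_1}(\chi^2\Theta)|\le C\chi^2\mathsf d\,1_{\mathcal K}(\theta)$. By (6.7),
$$\mathbb E\,\mathsf d^2_{s\wedge\tau}\le\mathbb E\int_0^{s\wedge\tau}\chi^21_{\mathcal K}(\theta)\big(-c\ell^{-2}\mathsf d^2+C\gamma\mathsf d\big)dr+C\gamma^2\ell^2\le C\gamma^2\ell^2.\tag{6.8}$$
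In particular,
$$\mathbb P(\tau<T)\le C\gamma^2\ell^2,\qquad\mathbb E\nu_\tau^2\le C\gamma^2.\tag{6.9}$$

*The phase drifts upward.* Lift $\vartheta$ continuously to $\mathbb R$, starting at $0$. Combine (6.4), (6.5), (6.8), and (6.7) with $F=\chi^2\tilde G$. Since $\chi\,\partial_{A_1}F=\chi^3dG(A_1)+O(\ell+\mathsf d)$, we obtain
$$\vartheta_\tau=\gamma\mathcal I+\mathcal M'+\mathcal R',\qquad\mathcal I=\sqrt2\int_0^\tau\chi^3\varpi'(Y)\,dG(A_1)\,dr\in[0,C],\tag{6.10}$$
where $\mathbb E\mathcal M'=0$, $\mathbb E\mathcal M'^2\le C\gamma^2$ and $\mathbb E|\mathcal R'|\le C(\gamma^2+\gamma\ell)$.

We claim that $\mathbb E\mathcal I\ge c>0$ for small $\ell$. Let $\tau'$ be the minimum of $\tau$ and the first time that $|\mathsf x|=1$. Bounded volatility and (6.9) give $\mathbb E\tau'\ge c$.

Solve a Poisson equation on $\mathcal X$ to find a smooth $F_0$ with $\frac12\Delta F_0=1$ outside a compact subset of $\{dG\ne0\}$. Since $|B|\le C|dG|$,
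$$\tfrac12AA^T:D^2(F_0\circ\mathsf p)\ge1-C|dG|-C\mathsf d.$$
Itô's formula gives $\mathbb E\int_0^{\tau'}(1-C|dG|-C\mathsf d)\,dr\le C\ell^2$. By (6.8), $\mathbb E\int_0^{\tau'}|dG|\,dr\ge c$ for small $\ell$.

The first coordinate $Y^1$ has uniformly bounded second moments. For a large fixed $R$, the times with $|Y^1|>R$ therefore contribute at most $c/2$ to this expectation. At the other times $\varpi'\ge(1+R^2)^{-1}$. This proves the claim.

*Conclusion.* The function $s\mapsto(2\pi)^{-1}\sin2\pi s$ is $1$-Lipschitz and at least $s-Cs^2$. At time $\tau$ we have $\chi_1=1$ and $|1-\chi_2(\nu)|\le\nu^2$. Since $g$ is Lipschitz and the coefficients are bounded, (6.9) and (6.10) give
$$\mathbb Eg(X_T)\ge\mathbb Eg(X_\tau)-C\,\mathbb P(\tau<T)\ge\ell^2\big(c\gamma-C\gamma^2-C\gamma\ell\big).$$
Fix a sufficiently small $\gamma_*>0$. For each small $\varepsilon$, choose a dyadic $\ell$ with $\gamma\in(\gamma_*/8,\gamma_*]$. Then $\ell^2\asymp\varepsilon^{1/3}$, and so $V^\varepsilon(0,x^\ell,y)\ge c\,\varepsilon^{1/3}$. Together with (6.6), this proves Theorem C with $x_\varepsilon=x^\ell$. ∎
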